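\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pad}{\mathrm{pad}}

\begin{document}
\title{Universal trees: the succinct construction is not optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ordered tree is $(n,h)$-universal if every ordered tree of height $h$ with at most $n$ leaves can be embedded in it. Such trees underlie the quasi-polynomial algorithms for parity games. Write $k=\lfloor\log_2 n\rfloor$ and suppose that $\log n\ll h\le n^{o(1)}$. The succinct universal trees of Jurdzi\'nski and Lazi\'c have $n^{1+o(1)}\binom hk$ leaves, and were conjectured by Fijalkow to be optimal. The lower bound of Czerwi\'nski et al.\ is $n^{o(1)}\binom hk$.

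We disprove the conjecture, and show that both bounds are off by a polynomial factor: the smallest universal tree has between $n^{1/14}\binom hk$ and $n^{7/10+o(1)}\binom hk$ leaves. For random trees, which need only contain each given tree with probability $1/2$, we close the gap: the optimal size is $n^{o(1)}\binom hk$. This gives a zero-error algorithm for parity games whose time bound is smaller than that of Jurdzi\'nski and Lazi\'c by a factor $n^{1-o(1)}$.

Our constructions use a spinal decomposition resembling the one behind the refined Horton--Strahler number of Addario-Berry, Albenque, Donderwinkel and Khanfir, in which only one of the two subtrees at the end of the spine is required to be of half size.
\end{abstract}
\maketitle

\section{Introduction}

This paper shows that the standard universal trees can be shrunk by a polynomial factor, and that the standard lower bound on their size can be raised by one. We begin with the definitions and a short account of earlier work. We then state the results and explain how they relate to refined Horton--Strahler numbers.

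A \emph{tree of height $h$} is a finite rooted tree in which the children of each vertex are ordered from left to right and all leaves have depth $h$. We write $|T|$ for the number of \emph{leaves} of $T$. We say that $T$ \emph{embeds} in a tree $U$ of the same height if there is an injection from the vertices of $T$ to those of $U$ which preserves the root, the parent relation and the order of siblings. The tree $U$ is \emph{$(n,h)$-universal} if every tree $T$ of height $h$ with $|T|\le n$ embeds in it. Let
\[
u(n,h):=\min\{|U|: U\text{ is $(n,h)$-universal}\}.
\]
Logarithms are to base $2$, and $k:=\lfloor\log n\rfloor$.

Interest in $u(n,h)$ comes from parity games, which were first solved in quasi-polynomial time by Calude, Jain, Khoussainov, Li \& Stephan~\cite{CJKLS}. The lifting algorithm of Jurdzi\'nski~\cite{Jur} can be run on any $(n,h)$-universal tree $U$. It then solves games with $n$ vertices, $m$ edges and $2h$ priorities in $O(m|U|)$ steps \cite{JL,Fij,CDFJLP}. Jurdzi\'nski \& Lazi\'c~\cite{JL} found universal trees of quasi-polynomial size. In the form given in \cite{Fij,CDFJLP}, these \emph{succinct trees} have $f(n,h)$ leaves, where $f(0,h)=0$ and, for $n,h\ge1$, $f(n,0)=1$ and
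\begin{equation}\label{eq:f}
f(n,h)=f(n,h-1)+f(\lfloor n/2\rfloor,h)+f(\lfloor (n-1)/2\rfloor,h)
=\sum_{i=1}^n\binom{h-1+\lfloor\log i\rfloor}{\lfloor \log i\rfloor}.
\end{equation}
Fijalkow~\cite{Fij} and Czerwi\'nski, Daviaud, Fijalkow, Jurdzi\'nski, Lazi\'c \& Parys~\cite{CDFJLP} proved that
\begin{equation}\label{eq:g}
u(n,h)\ge g(n,h):=\#\{\delta\in\mathbb Z_{\ge1}^h:\delta_1\cdots\delta_h\le n\}\ge\binom hk .
\end{equation}
The latter paper also showed that the separating automata behind several other parity game algorithms contain universal trees, so that lower bounds on $u(n,h)$ apply to them too. A polynomial gap between \eqref{eq:f} and \eqref{eq:g} was left open, and it was conjectured in \cite{Fij} that the succinct trees are optimal. We know of no earlier improvement of either bound by a polynomial factor.

We work in the quasi-polynomial range. Precisely, $n\to\infty$, and $h=h(n)$ satisfies $h/\log n\to\infty$ together with one of the following conditions:
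\begin{equation}\label{eq:range}
\text{(i) } h=n^{o(1)};\qquad\text{(ii) } 1+\eta\le n/2^k\le 2-\eta\ \text{ for a fixed }\eta>0 .
\end{equation}
Condition (ii) allows $h$ to be arbitrarily large, but keeps $n$ away from the powers of two, where $\binom hk$ jumps. In this range $f(n,h)=n^{1+o(1)}\binom hk$ and $g(n,h)=n^{o(1)}\binom hk$. The first estimate follows from \eqref{eq:f}, and the second is contained in Theorem~\ref{thm:random} below. Our main theorem says that neither is the truth.

\begin{thm}\label{thm:main}
In the range \eqref{eq:range}, for all large $n$,
\[
n^{1/14}\binom hk\le u(n,h)\le n^{7/10+o(1)}\binom hk .
\]
In particular $u(n,h)\le n^{-3/10+o(1)}f(n,h)$, so the succinct trees are not optimal.
\end{thm}

To solve one game it is enough to embed one tree, which is unknown but fixed in advance. It is therefore natural to let $U$ be random, and then the gap closes.

\begin{thm}\label{thm:random}
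In the range \eqref{eq:range}, there is a random tree with $n^{o(1)}\binom hk$ leaves in which each given tree of height $h$ with at most $n$ leaves embeds with probability at least $1/2$. Every random tree $U$ with this embedding property satisfies $\E|U|\ge \frac12g(n,h)\ge\frac12\binom hk$.
\end{thm}

\begin{cor}\label{cor:games}
In the range \eqref{eq:range}, with $h\le n$, parity games with $n$ vertices, $m$ edges and priorities in $\{1,\ldots,2h\}$ can be solved by a zero-error randomized algorithm in expected time $m\,n^{o(1)}\binom hk$.
\end{cor}

The corresponding bound for the succinct trees is $m\,n^{1+o(1)}\binom hk$.

The constructions have a parallel in work of Addario-Berry, Albenque, Donderwinkel \& Khanfir~\cite{AADK}. They define the refined Horton--Strahler number of a binary tree by embedding trees $\tau_r$ whose root subtrees are $\tau_{\lfloor r/2\rfloor}$ and $\tau_{\lfloor(r-1)/2\rfloor}$; this is the same splitting as in \eqref{eq:f}. They show that a tree with number $r$ consists of a spine, some smaller trees hanging off it, and two terminal subtrees. One terminal subtree is \emph{fixed}, with number $\lceil r/2\rceil-1$, while the other is \emph{free} to be almost as large as the whole. A single bit, the parity of $r$, determines which side is fixed. By contrast, the succinct tree reserves room for a subtree of half size on \emph{both} sides, at each of $k$ scales, and this costs the factor $2^k\approx n$. We reserve that room on one side only. In Theorem~\ref{thm:random} the side is chosen by a coin. In Theorem~\ref{thm:main} it is read from a label, and the same vertices are made to serve at two consecutive depths.

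Strahler numbers were earlier linked to universal trees by Daviaud, Jurdzi\'nski \& Thejaswini~\cite{DJT}, who built small universal trees for trees of small Strahler number. Three borrowed tools are the ruler sequence, dispersers, and the induction in Pajor's lemma; they are credited where they are used.

Section~\ref{sec:spine} sets up the decomposition. Theorem~\ref{thm:random} and Corollary~\ref{cor:games} are proved in Section~\ref{sec:random}, and the two halves of Theorem~\ref{thm:main} in Sections~\ref{sec:upper} and~\ref{sec:lower}. We do not determine the correct exponent between $1/14$ and $7/10$, and we do not treat the range $h=O(\log n)$. Both questions seem worth pursuing.

Some notation is used throughout. The subtree of $T$ rooted at $v$ is $\theta_vT$. The tree whose root subtrees are $T_1,\ldots,T_m$, in this order, is $\langle T_1,\ldots,T_m\rangle$. For trees of equal height, $T\oplus T'$ is obtained by identifying their roots, with $T$ on the left; both $T$ and $T'$ embed in it. The sides left and right are denoted $1$ and $2$.

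\section{A spinal decomposition of ordered trees}\label{sec:spine}

Fix a real number $V\ge1$, which we call the \emph{capacity}, and a tree $T$ with $|T|\le V$. A vertex $v$ is \emph{heavy} if $|\theta_vT|>V/3$. The tree is \emph{thin} if no vertex has more than one heavy child. Subtrees of thin trees are thin.

\begin{lem}\label{lem:spine}
If $T$ is not thin, then exactly one vertex has more than one heavy child. It has exactly two, and the subtrees $T_1,T_2$ rooted at them are thin.
\end{lem}
\begin{proof}
Otherwise $T$ has three disjoint subtrees, each with more than $V/3$ leaves.
\end{proof}

We call this vertex the \emph{branch vertex}, and we call $T_1$ (on the left) and $T_2$ (on the right) the \emph{halves} of $T$. The \emph{spine} is the path from the root to the branch vertex. Apart from the halves, every subtree hanging off the spine has at most $V/3$ leaves. The \emph{tails} of $T$ are the trees $\theta_vT$ with $v$ on the spine. By convention, the only tail of a thin tree is the tree itself. All of these notions depend on $V$.

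The hanging subtrees will be housed using the ruler sequence, as in \cite{BCDE,JL}. Let $J(c)$ be the empty sequence if $c<1$, and the concatenation $J(c/2),c,J(c/2)$ if $c\ge1$. Let $\pad(V)$ be the concatenation of five copies of $J(V/3)$.

\begin{lem}\label{lem:pad}
If $x_1,\ldots,x_m\in[1,V/3]$ have sum at most $V$, then $\pad(V)$ has a subsequence $c_1,\ldots,c_m$ with $c_i\ge x_i$ for all $i$. Moreover, for $\sigma\ge2$,
\begin{equation}\label{eq:padweight}
\sum_{c\text{ in }\pad(V)}(2c/V)^\sigma\le10\,(2/3)^\sigma .
\end{equation}
\end{lem}
\begin{proof}
Any sequence of reals that are at least $1$ and have sum at most $c$ is dominated by a subsequence of $J(c)$. Indeed, if it is nonempty then it has a term such that the terms on each side of it have sum at most $c/2$; assign this term to the central entry and use induction. Now cut $x_1,\ldots,x_m$ greedily into consecutive groups of sum at most $V/3$. Two consecutive groups have total sum greater than $V/3$, so there are at most five groups. This proves the first claim. The sum in \eqref{eq:padweight} is at most $5(2/3)^\sigma\sum_{i\ge0}2^{i(1-\sigma)}$.
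\end{proof}

When counting leaves we shall also use that, for $1\le q\le(h-k)/k$,
\begin{equation}\label{eq:binom}
\binom hj\le q^{\,j-k}\binom hk\qquad\text{for }j\le k,\text{ and for all $j$ if }q=\frac{h-k}k .
\end{equation}
This follows from $\binom hj/\binom h{j-1}=(h-j+1)/j$.

\section{The random tree}\label{sec:random}

Let $\xi_1,\xi_2,\ldots$ be independent and uniform in $\{1,2\}$. For $V\ge1$ we define a tree $R_r(V)$ of height $r$, whose root is said to have capacity $V$. Let $R_0(V)$ be a single vertex. For $r\ge1$, let $P$ be the list of trees $R_{r-1}(c)$ as $c$ runs through $\pad(V)$, and set
\[
R_r(V)=\begin{cases}
\langle P,\ R_{r-1}(V/2),\ P,\ R_{r-1}(V),\ P\rangle&\text{if }\xi_r=1,\\
\langle P,\ R_{r-1}(V),\ P,\ R_{r-1}(V/2),\ P\rangle&\text{if }\xi_r=2.
\end{cases}
\]
The subtree $R_{r-1}(V/2)$ is omitted if $V<2$. We call it the \emph{fixed} subtree, we call $R_{r-1}(V)$ the \emph{free} subtree, and we call each copy of $P$ a \emph{pad}. The upper bound in Theorem~\ref{thm:random} comes from the following explicit statement.

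\begin{thm}\label{thm:random0}
Let $k\ge1$ and $R=R_h(2^{k+1}-1)$. Each tree $T$ of height $h$ embeds in $R$ with probability at least $1-|T|/2^{k+1}$. If $\sigma\ge2$ and $2^\sigma\le(h-k)/k$, then
\[
|R|\le(k+1)\,2^\sigma\bigl(1+30(2/3)^\sigma\bigr)^k\binom hk .
\]
\end{thm}

For instance, if $k\ge 2$ and $h\ge k^3+k$, then taking $2^\sigma=k^2$ gives $|R|=O(k^3)\binom hk$.

The proof uses a randomized analogue $\nu$ of the refined Horton--Strahler number. Set $\nu(T)=1$ if $T$ has height $0$. If $T$ has height $r\ge1$, let $x_1,\ldots,x_m$ be the values of $\nu$ on its root subtrees, and let $s$ be their sum. If at most one $x_i$ exceeds $s/3$, set $\nu(T)=s$. Otherwise exactly two do. Call them $y_1$ and $y_2$ from left to right, and set
\[
\nu(T)=2y_{\xi_r}+z,\qquad\text{where }z=s-y_1-y_2 .
\]
As in the recursion of \cite[Proposition 2.1]{AADK}, the value of the fixed subtree is doubled and that of the free subtree is ignored.

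\begin{lem}\label{lem:nu}
If $T$ has height $r$, then $\E\nu(T)=|T|$, and $T$ embeds in $R_r(V)$ whenever $V\ge\nu(T)$.
\end{lem}
\begin{proof}
Both claims are clear for $r=0$, and we use induction. The values $x_i$ depend only on $\xi_1,\ldots,\xi_{r-1}$, and averaging $\nu(T)$ over $\xi_r$ gives $s$. This proves the first claim.

For the second, suppose first that at most one $x_i$ exceeds $s/3$, so that $s\le V$. Send a root subtree of largest value to the free subtree. By Lemma~\ref{lem:pad}, the others fit in the two adjacent pads.

In the remaining case, assume by symmetry that $\xi_r=1$. Then $y_1\le V/2$ and $y_2<2s/3<2y_1\le V$, so these two subtrees go to the fixed and free subtrees respectively. Any other value $x_i$ is at most $y_1$ and at most $z$, so $3x_i\le2y_1+z\le V$. These values sum to $z\le V$, so the other subtrees fit in the three pads.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random0}]
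Since $\nu(T)$ is an integer, the first claim follows from Lemma~\ref{lem:nu} and Markov's inequality.

Call a step from a vertex of $R$ to a child other than the free one a \emph{move}. The available moves depend only on the current capacity. A leaf is determined by its sequence of $j$ moves and by the set of $j$ depths at which they are made. Each move at least halves the capacity, and all capacities are at least $1$, so $j\le k$.

Put $q=2^\sigma$, and give a move which multiplies the capacity by $\lambda$ the weight $(2\lambda)^\sigma$. By \eqref{eq:padweight}, the moves available at any vertex have total weight at most $1+30(2/3)^\sigma$. The product of the weights along a possible sequence of $j$ moves is at least $q^{\,j-k-1}$. By \eqref{eq:binom}, the number of leaves with this sequence is therefore at most $q\binom hk$ times that product. Summing over all sequences and over $0\le j\le k$ gives the bound.
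\end{proof}

For $\delta\in\mathbb Z_{\ge1}^h$, let $T_\delta$ be the tree in which every vertex at depth $i-1$ has $\delta_i$ children. The next lemma is a form of the argument for \eqref{eq:g} in \cite{Fij,CDFJLP}.

\begin{lem}\label{lem:uniform}
For every tree $U$ of height $h$, exactly $|U|$ of the trees $T_\delta$ embed in $U$.
\end{lem}
\begin{proof}
This is clear for $h=0$. The tree $T_{(\delta_1,\delta')}$ embeds in $\langle U_1,\ldots,U_m\rangle$ if and only if $T_{\delta'}$ embeds in at least $\delta_1$ of the $U_i$. Hence the count for $U$ is the sum of the counts for the $U_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
The lower bound follows by taking expectations in Lemma~\ref{lem:uniform}. For the upper bound, take
\begin{equation}\label{eq:sigma}
\sigma=\min\Bigl(\sqrt k,\ \log\frac{h-k}k\Bigr).
\end{equation}
Then $\sigma\to\infty$ and $\sigma=o(k)$, so Theorem~\ref{thm:random0} gives $|R|\le n^{o(1)}\binom hk$. In case (ii) of \eqref{eq:range} the embedding probability is at least $\eta/2$, and we join $\lceil 2/\eta\rceil$ independent copies of $R$ by $\oplus$. In case (i) we use $k+1$ in place of $k$. This makes the probability at least $1/2$, and $\binom h{k+1}\le h\binom hk=n^{o(1)}\binom hk$.
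\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:games}]
We use the following properties of the lifting algorithm \cite{JL,Fij,CDFJLP}. Fix a game and one of its players. When run on an arbitrary tree $U$ of height $h$, the algorithm returns a subset of that player's winning region. There is a tree $T$ with at most $n$ leaves, depending only on the game and the player, such that the whole region is returned whenever $T$ embeds in $U$. The algorithm performs $O(m|U|)$ operations of three kinds: comparing two leaves; finding the first leaf below a given ancestor of a leaf; and finding the first leaf to the right of all leaves below that ancestor.

Run the algorithm for both players on independent copies of the tree $R$ from the preceding proof, until every vertex of the game has been returned for some player. The answer is always correct, and the expected number of rounds is bounded.

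Store a leaf as the list of its $O(\log n)$ moves and their depths. The capacity of an entry of a ruler sequence is determined by the largest power of $2$ dividing its index. Between two moves the capacity $V$ is constant. The free child has siblings on both sides if $V\ge3$, none if $V<2$, and one on the side given by the coin if $2\le V<3$. Tabulate, for each depth, the nearest depths above and below it with each value of the coin. Each of the three operations can then skip from one move to the next, and takes time polynomial in $\log n$.
\end{proof}

\section{The universal tree}\label{sec:upper}

In this section we prove the upper bound of Theorem~\ref{thm:main}, in the following form.

\begin{thm}\label{thm:upper}
If $h/k\to\infty$ and $n\le(2-\eta)2^k$ for a fixed $\eta>0$, then $u(n,h)\le n^{7/10+o(1)}\binom hk$.
\end{thm}

Informally, we group the scales into blocks. In the last $b$ scales of a block, the fixed sides are read from an address in $\{1,2\}^b$, and about $2^b$ addresses must be tried to be sure of success. The first $a$ scales supply these attempts. In each of them the fixed subtree is replaced by a fork with two prongs. A fork offers two attempts at embedding one half of a tree. One level further down, it offers an extra attempt at no cost, by receiving both halves. These extra attempts are the source of the saving.

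Let $\sigma$ be as in \eqref{eq:sigma}, assume that $n$ is large, and put
\[
a=\lfloor\sigma/2\rfloor,\qquad b=\lfloor 3a/7-a^{3/4}\rfloor,\qquad t=a+b,\qquad\eps=t^{-2},\qquad\Delta=(2a+2)t^2 .
\]

There are two kinds of \emph{labels}. \emph{Upper labels} have a level in $\{0,\ldots,a\}$ and a side in $\{1,2\}$. There are two of level $0$, one of each side. Each upper label $\ell$ of level less than $a$ has four successors $\ell_{r,i}$ of the next level, where $i\in\{1,2\}$ and $r$ is read modulo $2$. Successors of different labels are different. The label $\ell_{r,1}$ has the same side as $\ell$, and $\ell_{r,2}$ has the opposite side. We call these two the \emph{$r$-successors} of $\ell$.

\emph{Lower labels} are the words over $\{1,2\}$ of length at most $b$. The side of a nonempty word $z$ is its first letter. For every $r$, its only $r$-successor is the word $z^-$ obtained by deleting that letter. A label is \emph{active} if it has successors.

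To each of the $2^{2a+1}$ upper labels $\ell$ of level $a$ we assign a list $\Gamma(\ell)$ of $\Delta$ \emph{addresses} in $\{1,2\}^b$, in such a way that
\begin{equation}\label{eq:disperser}
\text{any $2^b$ of these labels together have more than $(1-\eps)2^b$ distinct addresses.}
\end{equation}
This is a disperser, and it exists by the usual argument \cite{Sip}. For independent uniform addresses, a union bound over sets of labels and sets of words shows that \eqref{eq:disperser} fails with probability at most $(2^{2a+1}\cdot2\cdot e^{-\eps\Delta})^{2^b}<1$.

For $V\ge1$ we now define trees $U_r(V)$ and $L_r(\ell,V)$ of height $r$, and for active $\ell$ also a \emph{stem} $S_r(\ell,V)$ and a \emph{fork} $F_r(\ell,V)$. For $r=0$ each is a single vertex. For $r\ge1$, let the pad $P$ be the list of trees $U_{r-1}(c)$ as $c$ runs through $\pad(V)$, and set
\begin{align*}
S_r(\ell,V)&=\begin{cases}
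\langle P,\ F_{r-1}(\ell,V),\ P,\ S_{r-1}(\ell,V),\ P\rangle&\text{if $\ell$ has side }1,\\
\langle P,\ S_{r-1}(\ell,V),\ P,\ F_{r-1}(\ell,V),\ P\rangle&\text{if $\ell$ has side }2,
\end{cases}\\
F_r(\ell,V)&=\begin{cases}
\langle P,\ L_{r-1}(\ell_{r,1},V/2),\ P,\ L_{r-1}(\ell_{r,2},V/2),\ P\rangle&\text{if $\ell$ is upper},\\
\langle P,\ L_{r-1}(\ell^-,V/2),\ P\rangle&\text{if $\ell$ is lower},
\end{cases}\\
L_r(\ell,V)&=S_r(\ell,V)\oplus F_r(\ell,V)\qquad\text{if $\ell$ is active}.
\end{align*}
Forks are omitted when $V<2$. Writing $\ell',\ell''$ for the two labels of level $0$ and $V^+=V/(1-2\eps)$, set
\[
U_r(V)=L_r(\ell',V^+)\oplus L_r(\ell'',V^+).
\]
Finally, set $L_r(\ell,V)=\bigoplus_{z\in\Gamma(\ell)}L_r(z,V)$ if $\ell$ is upper of level $a$, and $L_r(\emptyset,V)=U_r(V)$ for the empty word.

We show that $U_h(n)$ is universal in Lemma~\ref{lem:universal}, and count its leaves in Lemma~\ref{lem:size}. Two preparatory lemmas describe how a failure to embed is passed down from one scale to the next. Say that a label $\ell$ \emph{fails on $T$ at capacity $V$} if either $|T|>V$, or some tail of $T$, of height $r$ say, does not embed in $L_r(\ell,V)$.

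\begin{lem}\label{lem:step}
Assume that for all $r<h$ and $c\ge1$, every tree of height $r$ with at most $c$ leaves embeds in $U_r(c)$. Let $T$ have height at most $h$ and let $|T|\le V$.
\begin{enumerate}
\item[$(a)$] If $T$ is thin, then no active label fails on $T$. If moreover $T$ has height less than $h$, then no label at all fails on $T$.
\end{enumerate}
Suppose now that an active label $\ell$ of side $s$ fails on $T$. Let $T_1,T_2$ be the halves of $T$, and let $r$ be the height of the subtree $T^*$ rooted at the branch vertex. Then, at capacity $V/2$,
\begin{enumerate}
\item[$(b)$] every $(r-1)$-successor of $\ell$ fails on $T_s$;
\item[$(c)$] if $\ell$ is upper, then $\ell_{r,1}$ fails on $T_1$ or $\ell_{r,2}$ fails on $T_2$.
\end{enumerate}
\end{lem}
\begin{proof}
By the assumption and Lemma~\ref{lem:pad}, any sequence of non-heavy sibling subtrees of $T$ fits in a pad. Every root subtree of a stem or fork which is not in a pad has a pad on each side. So at each vertex it is enough to place the heavy children, in the correct order.

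For $(a)$, a thin tree embeds in the stem: send the heavy child of the root, if any, to the next stem, and use induction. The claim for inactive labels follows from their definitions and the assumption.

For $(b)$, suppose that an $(r-1)$-successor $\lambda$ does not fail on $T_s$. Then $|T_s|\le V/2$, so $V\ge2$ and forks are present. We claim that $T_s$ embeds in $F_{r-1}(\ell,V)$. This is clear if $r=1$, or if every root subtree of $T_s$ has at most $V/3$ leaves. Otherwise one root subtree $T'$ has more than $V/3$ leaves and the others have fewer than $V/6$. At capacity $V/2$, the tree $T'$ is therefore thin or a tail of $T_s$. In both cases it embeds in $L_{r-2}(\lambda,V/2)$, which proves the claim. The other half is thin at capacity $V$ by Lemma~\ref{lem:spine}, so it embeds in $S_{r-1}(\ell,V)$. Since the fork lies on side $s$, the tree $T^*$ embeds in $S_r(\ell,V)$. Moving up the spine, every tail of $T$ embeds in the stem of its height, a contradiction.

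If $(c)$ is false, then $V\ge2$ and $T^*$ embeds in $F_r(\ell,V)$, hence in $L_r(\ell,V)$. The tail of height $r+1$, if there is one, embeds in $S_{r+1}(\ell,V)$ by sending $T^*$ to the fork. Higher tails embed in stems as before. This is again a contradiction.
\end{proof}

Suppose that $x$ active upper labels of side $1$ and $y$ of side $2$, all of the same level, fail on $T$. Let $x'$ and $y'$ of them, respectively, satisfy the first alternative in $(c)$. The successors named in $(b)$ and $(c)$ are distinct, because $r-1$ and $r$ have different parities. Counting them by side, we obtain
\begin{equation}\label{eq:loads}
\begin{aligned}
(x_1,y_1)&=(x+x',\ x+y')&&\text{labels failing on $T_1$, and}\\
(x_2,y_2)&=(2y-y',\ x+y-x')&&\text{labels failing on $T_2$.}
\end{aligned}
\end{equation}
We measure the growth of these numbers by
\[
\varphi(x,y)=\tfrac47\log\min(x,y)+\tfrac37\log\max(x,y),\qquad\rho(x,y)=\frac{\max(x,y)}{\min(x,y)} .
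\]

\begin{lem}\label{lem:growth}
Let $x,y>0$, $0\le x'\le x$ and $0\le y'\le y$, and define $(x_i,y_i)$ by \eqref{eq:loads}. Then
\[
\tfrac12\bigl(\varphi(x_1,y_1)+\varphi(x_2,y_2)\bigr)\ge\varphi(x,y)+\tfrac37 .
\]
Also, with $\rho=\rho(x,y)$, we have $\rho(x_i,y_i)\le\rho+1$ and $|\varphi(x_i,y_i)-\varphi(x,y)|\le\log(2\rho)$ for $i=1,2$.
\end{lem}
\begin{proof}
Let $M=\max(x,y)$. The last two bounds hold because $x_1,y_1\in[x,x+M]$ and $x_2,y_2\in[y,y+M]$.

The first bound says that $Q:=2^{7(\varphi(x_1,y_1)+\varphi(x_2,y_2)-2\varphi(x,y))}\ge64$. The function $\varphi$ is the minimum of $\frac47\log x+\frac37\log y$ and $\frac37\log x+\frac47\log y$, so it is concave. It thus suffices to check the four extreme values of $(x',y')$.
\begin{itemize}
\item For $(x,0)$ the pairs are $(2x,x)$ and $(2y,y)$, and $Q=64\rho$.
\item For $(0,y)$ they are $(x,x+y)$ and $(y,x+y)$, and $Q=(1+\rho)^6/\rho^2\ge64\rho$.
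\item For $(x,y)$ they are $(2x,x+y)$ and $(y,y)$. If $x\le y$ then $Q=16\rho(1+\rho)^3\ge128$. If $x\ge y$ then $Q=8(1+\rho)^4/\rho^3$, whose minimum, at $\rho=3$, is $2048/27>64$.
\end{itemize}
The case $(0,0)$ is the last one with $x$ and $y$ exchanged.
\end{proof}

\begin{lem}\label{lem:universal}
For all $r\ge0$ and $V\ge1$, every tree of height $r$ with at most $V$ leaves embeds in $U_r(V)$.
\end{lem}
\begin{proof}
Let $T$ be a counterexample of least height, so that Lemma~\ref{lem:step} is available. Put $V_i=V^+/2^i$. Both labels of level $0$ fail on $T$ at capacity $V_0$.

We define subtrees $T_\omega$ for some words $\omega$ over $\{1,2\}$, starting with $T_\emptyset=T$. Call $\omega$ \emph{oversized} if $T_\omega$ is defined and $|T_\omega|>V_{|\omega|}$. If $|\omega|<t$, and $T_\omega$ is defined, not oversized and not thin at capacity $V_{|\omega|}$, let $T_{\omega1},T_{\omega2}$ be its halves. Call a word \emph{blocked} if it has an oversized prefix, possibly itself. The trees $T_\omega$ with $\omega$ oversized are disjoint. Hence the proportion of blocked words in $\{1,2\}^t$ is
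\begin{equation}\label{eq:blocked}
\sum_{\omega\text{ oversized}}2^{-|\omega|}\le|T|/V_0\le1-2\eps .
\end{equation}

Next we attach a pair of positive integers $(x_\omega,y_\omega)$ to every word of length at most $a$, starting from $(1,1)$. We maintain the following property: if $\omega$ is not blocked, then $T_\omega$ is defined, and at least $x_\omega$ upper labels of side $1$ and $y_\omega$ of side $2$, all of level $|\omega|$, fail on it at capacity $V_{|\omega|}$. If $|\omega|<a$ and $\omega$ is not blocked, then $T_\omega$ is not thin by Lemma~\ref{lem:step}$(a)$, and \eqref{eq:loads} provides the pairs for $\omega1$ and $\omega2$. If $\omega$ is blocked, use \eqref{eq:loads} with $x'=y'=0$.

Let $\omega$ be uniform in $\{1,2\}^a$, and let $\varphi_i$ be the value of $\varphi$ at its prefix of length $i$. By Lemma~\ref{lem:growth}, $\rho\le i+1$ at that prefix, and $\varphi_i-3i/7$ is a submartingale starting at $0$, with increments bounded by $2+\log a$. By Azuma's inequality,
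\[
\mathbf P(\varphi_a<b)\le\exp\Bigl(-\frac{\sqrt a}{2(2+\log a)^2}\Bigr)\le\eps
\]
for large $a$. So $x_\omega+y_\omega\ge2^b$ for all but an $\eps$-fraction of the words of length $a$.

Take such a word $\omega$ which is not blocked. If a label of level $a$ fails on $T_\omega$, then so does each of its addresses. By \eqref{eq:disperser}, more than $(1-\eps)2^b$ words $z\in\{1,2\}^b$ fail on $T_\omega$. For each of them $\omega z$ is blocked. Otherwise, $b$ applications of Lemma~\ref{lem:step}$(a)$ and $(b)$ would show that $T_{\omega z}$ is defined and that the empty word fails on it, although $|T_{\omega z}|\le V_t$. As $T_{\omega z}$ has smaller height than $T$, this is impossible.

The proportion of blocked words in $\{1,2\}^t$ is therefore at least $(1-\eps)^2>1-2\eps$, contradicting \eqref{eq:blocked}.
\end{proof}

\begin{lem}\label{lem:size}
Under the assumptions of Theorem~\ref{thm:upper}, $|U_h(n)|\le n^{7/10+o(1)}\binom hk$.
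\end{lem}
\begin{proof}
Unfold the definition of $U_h(n)$, and call each occurrence of a tree $L_r(\ell,V)$ with $\ell$ active a \emph{limb} of capacity $V$. The own vertices of a limb are the roots of its stems and forks. There is at most one stem and one fork at each depth. Every leaf of $U_h(n)$ is an own vertex of some limb, so $|U_h(n)|$ is at most twice the number of limbs.

A limb is reached from the root by a sequence of \emph{moves}. Each move goes from an own vertex of a limb to a child which is either a successor in a fork or an entry of a pad. For a given target depth, at most two successors and six pads are available. On arriving at a tree $U_r(V)$ we \emph{restart}: we choose one of its two limbs, and the capacity is divided by $1-2\eps$. On arriving at level $a$ we choose one of $\Delta$ addresses. A limb is determined by its \emph{route}, meaning its $j$ moves together with these choices, and by the set of $j$ target depths.

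Cut a route into segments, each beginning with a restart. Every segment but the last is \emph{closed}: it consists of $t$ successor moves, or of fewer than $t$ successor moves and one pad move. The last segment consists of fewer than $t$ successor moves.

We first bound $j$. A successor move halves the capacity. A pad move and the following restart divide it by at least $3(1-2\eps)\ge2$. Capacities of limbs are at least $1$, so $1\le n2^{-j}(1-2\eps)^{-1-j/t}$, and
\[
j\le\log n+O(\eps+\eps k/t)\le(1+o(1))k .
\]
If $\sigma=\sqrt k$ then the error term is $O(k^{-1/2})$, and $\log n\le k+\log(2-\eta)$ gives $j\le k$. Otherwise $2^\sigma=(h-k)/k$. In both cases \eqref{eq:binom} applies to every route, with $q=2^\sigma$.

Give a move which multiplies the capacity by $\lambda$ the weight $(2\lambda)^\sigma$, and give a restart the weight $(1-2\eps)^{-\sigma}\le2$. The weight of a route is the product of these weights. For a route with $j$ moves it is at least $q^jn^{-\sigma}\ge q^{\,j-k-1}$. By \eqref{eq:binom}, the number of limbs is thus at most $q\binom hk$ times the total weight of all routes.

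Successor moves have weight $1$. Hence, for each $i\le t$, the total weight of the ways to restart and then make $i$ successor moves is at most $W:=4\Delta2^a$. By \eqref{eq:padweight}, the available pad moves have total weight at most $60(2/3)^\sigma$. Put $\gamma=(2W)^{1/t}\ge1$. Whatever the starting capacity, for large $n$,
\[
\sum_{\text{closed segments}}(\text{weight})\cdot\gamma^{-(\text{number of moves})}\le\tfrac12+60\,tW(2/3)^\sigma\le1 ,
\]
since $tW=O(\sigma^42^{\sigma/2})$ and $2\sqrt2/3<1$. By induction on $j$, the concatenations of closed segments with $j$ moves in all have total weight at most $\gamma^j$. So the routes with $j$ moves have total weight at most $tW\gamma^j$.

Finally, $a/t\to7/10$, so $\gamma=2^{7/10+o(1)}$, while $q$, $t$ and $W$ are $2^{O(\sqrt k)}$. Summing over $j\le(1+o(1))k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
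Combine Lemmas~\ref{lem:universal} and~\ref{lem:size}.
\end{proof}

\section{The lower bound}\label{sec:lower}

By Theorem~\ref{thm:random}, the bound \eqref{eq:g} cannot be improved by a polynomial factor using test trees chosen independently of $U$. We therefore build a tree adapted to $U$.

\begin{thm}\label{thm:lower}
For $n\ge2$ and $h\ge33k$,
\[
u(n,h)\ge\frac{n-2^k}{2\cdot1.9^k}\binom{h-32k}k .
\]
\end{thm}

Fix an $(n,h)$-universal tree $U$, and put $h'=h-32k$ and $p=1/5$. Let $w_0,\ldots,w_{h'-1}$ be independent and uniform in $\{1/2,2\}$. For $D\subseteq\{0,\ldots,h'-1\}$ we define a function $X_D$ on the vertices of $U$, equal to $1$ on the leaves. If $v$ has depth $d$ and its children have values $x_1,\ldots,x_m$, then
\begin{equation}\label{eq:X}
X_D(v)=\begin{cases}
x_1+\cdots+x_m&\text{if }d\notin D,\\[2pt]
\displaystyle\min_{1\le l\le m}\Bigl(w_d^{-1}\sum_{i<l}x_i+w_d\sum_{i>l}x_i\Bigr)&\text{if }d\in D.
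\end{cases}
\end{equation}
Write $X_D$ for the value at the root. The proof compares two estimates. The first holds for any tree, and is a weighted version of the induction in Pajor's form of the Sauer--Shelah lemma~\cite{Paj}. The second uses universality.

\begin{lem}\label{lem:pajor}
With $\Lambda=1.075$, we have $\sum_D\Lambda^{-|D|}\,\E X_D^p\le|U|$.
\end{lem}
\begin{proof}
Let $w$ be uniform in $\{1/2,2\}$ and put $\mu(x,y)=\min(x/w,wy)$. We claim that for $x,y\ge0$,
\begin{equation}\label{eq:two}
\E\mu(x,y)^p\le\Lambda\bigl(x^p+y^p-(x+y)^p\bigr).
\end{equation}
This is trivial if $xy=0$. By symmetry and homogeneity we may otherwise assume $x\ge y=1$. For $x\ge4$ the left side is constant and the right side is increasing. For $1\le x\le4$ the left side is $2^{-p-1}(x^p+1)$, and $(x+1)^p/(x^p+1)$ is increasing. So it suffices to check $x=4$, where
\[
\frac{(2^p+2^{-p})/2}{4^p+1-5^p}=1.0743\ldots<\Lambda .
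\]

Now let $Y$ be the minimum in \eqref{eq:X}, with $w_d=w$, and let $s_i=x_1+\cdots+x_i$. Take the largest $l\ge1$ with $s_{l-1}/w\le wx_l$, where $s_0=0$. This choice shows that $Y\le\sum_{i=2}^m\mu(s_{i-1},x_i)$. By subadditivity of $x\mapsto x^p$, and by \eqref{eq:two} and telescoping,
\begin{equation}\label{eq:many}
s_m^p+\Lambda^{-1}\E Y^p\le x_1^p+\cdots+x_m^p .
\end{equation}

For a vertex $v$ of depth $d$, let $M(v)$ be the sum of $\Lambda^{-|D|}\E X_D(v)^p$ over all $D\subseteq\{d,\ldots,h'-1\}$. Then $M(v)$ is at most the sum of $M$ over the children of $v$. For $d\ge h'$ only $D=\emptyset$ occurs, and this is subadditivity. For $d<h'$, pair each $D\not\ni d$ with $D\cup\{d\}$ and apply \eqref{eq:many}, noting that the values of the children do not depend on $w_d$. Since $M=1$ on the leaves, the result follows.
\end{proof}

\begin{lem}\label{lem:adversary}
If $|D|=k$, then $X_D^p\ge(n-2^k)/(2\cdot1.763^k)$ for every choice of the $w_d$.
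\end{lem}
\begin{proof}
At each vertex with depth in $D$, choose a child whose index attains the minimum in \eqref{eq:X}, and call it the \emph{pivot}. A vertex \emph{survives} if neither it nor any of its ancestors is a pivot. Let $d^*=1+\max D\le h'$. A surviving vertex of depth $d^*$ has an address $z\in\{1,2\}^k$, which records on which side of the pivot its ancestral path passes at each depth in $D$. Let $A_z$ be the set of these vertices with address $z$, and let $N_z$ be the number of leaves below them. Unfolding \eqref{eq:X} gives
\[
X_D=\sum_z\pi_zN_z ,
\]
where $\pi_z$ is the product over $d\in D$ of $w_d^{-1}$ or $w_d$, according as the corresponding letter of $z$ is $1$ or $2$.

We claim that
\begin{equation}\label{eq:claim}
2\sum_zN_z^p>n-2^k .
\end{equation}
Suppose not. For each $z$ we choose a tree $T^z$ of height $h-d^*\ge32k$ which embeds in no $\theta_vU$ with $v\in A_z$. If $N_z=0$, take a path. Otherwise let $j\ge1$ be least with $2^j>N_z^p$. Then $2^j\le2N_z^p\le n-2^k<2^k$, so $j<k$ and
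\[
\binom{h-d^*}j\ge(32k/j)^j\ge32^j>N_z .
\]
So more than $N_z$ of the trees $T_\delta$ of this height have $2^j$ leaves. By Lemma~\ref{lem:uniform}, one of them can be taken as $T^z$. In both cases $|T^z|\le1+2N_z^p$.

Let $T$ be the tree in which vertices of depth less than $d^*$ have two children if their depth is in $D$ and one child otherwise, and in which $T^z$ is rooted at the vertex of depth $d^*$ reached by the turns $z$. Then $|T|\le2^k+2\sum_zN_z^p\le n$, so $T$ embeds in $U$. Walk down $T$ from the root. At each depth in $D$, either the left child is mapped strictly to the left of the pivot, or the right child is mapped strictly to its right; follow such a child. If $z$ records the turns taken, then the root of $T^z$ is mapped into $A_z$. This contradicts the choice of $T^z$ and proves \eqref{eq:claim}.

By H\"older's inequality,
\[
\sum_zN_z^p\le X_D^p\Bigl(\sum_z\pi_z^{-1/4}\Bigr)^{4/5}=X_D^p\bigl(2^{1/4}+2^{-1/4}\bigr)^{4k/5}\le1.763^kX_D^p .
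\]
Together with \eqref{eq:claim}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Keep only the $\binom{h'}k$ sets $D$ of size $k$ in Lemma~\ref{lem:pajor}, apply Lemma~\ref{lem:adversary} to each, and use $1.075\cdot1.763<1.9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (ii) of \eqref{eq:range}, the upper bound is Theorem~\ref{thm:upper}. For the lower bound, $n-2^k\ge\eta2^k$ and
\[
\binom{h-32k}k\ge\Bigl(1-\frac{32k}{h-k}\Bigr)^k\binom hk=n^{-o(1)}\binom hk .
\]
Theorem~\ref{thm:lower} therefore gives $u(n,h)\ge n^{c-o(1)}\binom hk$, where $c=\log(2/1.9)=0.0740\ldots>1/14$.

In case (i), $u(n,h)$ lies between $u(3\cdot2^{k-2},h)$ and $u(3\cdot2^k,h)$, and the bounds just proved apply to both of these. Since $h=n^{o(1)}$, the coefficients $\binom h{k\pm1}$ are within a factor $n^{o(1)}$ of $\binom hk$. This completes the proof.
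\end{proof}

\end{document}
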